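# A short proof of the Tverberg theorem over subsets of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Hogan, Meunier and Mustafa proved that a discrete set $S\subset\mathbb R^2$ with Helly number $h$ has $m$-th Tverberg number $h(m-1)+1$ for $m\ge3$, and they determined the case $m=2$ up to one. We give a short, self-contained proof. One formula for $m$ triangles replaces their five labelling schemes and their use of Tverberg's theorem. The proof does not need discreteness, and it shows that the formula $h(m-1)+1$ can fail only for $(h,m)=(4,2)$.

## 1. Introduction

Let $S\subseteq\mathbb R^2$ be nonempty. Its *Helly number* $\mathrm H(S)$ is the least positive integer $h$ with the following property: if any $h$ or fewer members of a finite family of convex sets have a common point in $S$, then so does the whole family.

For $m\ge 2$, the *Tverberg number* $\mathrm{Tv}(S,m)$ is the least $n$ such that every multiset of $n$ points of $S$ can be partitioned into $m$ parts whose convex hulls have a common point in $S$. Copies of a point count as different elements throughout. Unused points can be added to any part, so it is enough to find $m$ disjoint parts. For the same reason, the property passes from $n$ to $n+1$.

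### Previous results

Doignon announced that $\mathrm{Tv}(\mathbb Z^2,m)=4m-3$ for $m\ge3$ (see [4]). He and Onn [8] independently showed that $\mathrm{Tv}(\mathbb Z^2,2)=6$. The general result is due to De Loera, Hogan, Meunier and Mustafa [3, Theorem 1]. For discrete $S\subset\mathbb R^2$ with $h=\mathrm H(S)<\infty$, it states:

- $\mathrm{Tv}(S,m)=h(m-1)+1$ if $m\ge3$, or if $m=2$ and $h\le3$;
- $h+1\le \mathrm{Tv}(S,2)\le h+2$ if $h\ge4$, and both values are possible.

We prove the following statement, which contains theirs.

**Theorem.** *Let $S\subseteq\mathbb R^2$ be any nonempty set with $h=\mathrm H(S)<\infty$, and let $m\ge2$. If $(h,m)\neq(4,2)$, then*
$$\mathrm{Tv}(S,m)=h(m-1)+1 .$$
*If $h=4$, then $\mathrm{Tv}(S,2)\in\{5,6\}$, and both values occur for finite sets $S$.*

### What is new

The main contribution is the simpler proof. Like [3], we find a deep point of $S$ and build a partition around it. The steps compare as follows.

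| Step | In [3] | Here |
|---|---|---|
| Lower bound | Quotes a theorem on empty polygons in discrete sets | Follows from the definition of $h$ |
| Deep point | Quotes [1] | Follows from the definition of $h$ |
| Partition | Two labelling schemes for $m\ge3$, governed by a quotient and a remainder, and three more for $m=2$ | Delete points, then use formula (2), for every $m$ |
| Case $h=3$ | Quotes Tverberg's theorem | Uses the same formula |

We take only two facts for granted. A point outside a convex polygon can be strictly separated from it by a line, and a nonempty convex polygon has an extreme point.

The statement also improves in two small ways. Discreteness is not needed, and $\mathrm{Tv}(S,2)=h+1$ for all $h\ge5$. The latter is not stated in [3], although it can also be extracted from Lemma 3 there.

### Credit

The statement of the Lemma below is known. For $3m$ points it goes back to Birch [2], as does the use of angular order. Har-Peled and Zhou [5] attribute the case of more points to Reay [9]. They prove it in general position, treating shallow and deep points by separate constructions, the first of which starts from a half-plane realizing the depth. Here a deletion step lets one construction cover both cases. Our argument also allows the repeated and collinear points that the Theorem requires.

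The lower bound is Levi's argument [7] with multiplicities, which is standard in abstract convexity (cf. [6]). The deep point comes from the usual proof of the centerpoint theorem. The collinear case and the four-triangle argument in Step 4 are from [3]. Removing two crossing segments at a vertex of the depth region is a Birch-type argument, used for seven points in general position by Soberón [10, Lemma 2].

## 2. Triangles around a deep point

A *half-plane at $p$* is a closed half-plane with $p$ on its boundary. Call $p$ *$m$-deep* in a finite multiset $A$ if every half-plane at $p$ contains at least $m$ points of $A$.

By separation, $p$ is $1$-deep in $A$ exactly when $p\in\operatorname{conv}A$. So for $1\le m\le|A|$, the set of $m$-deep points is
$$D=\bigcap_{R\subseteq A,\ |R|=m-1}\operatorname{conv}(A\setminus R).\tag{1}$$

**Lemma.** *Let $m\ge0$. If $|A|\ge3m$ and $p$ is $m$-deep in $A$, then $A$ has $m$ disjoint parts whose convex hulls contain $p$.*

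*Proof.* The case $m=0$ is trivial, so let $m\ge1$. If $p\in A$, take one copy of $p$ as a part and apply induction on $m$ to the rest. So assume $p\notin A$.

Delete points of $A$ one at a time, for as long as both hypotheses can be kept true, and let $n$ be the number of points left. If $n>3m$, a further deletion would violate the depth hypothesis. In that case some half-plane $U$ at $p$ contains exactly $m$ points.

Number the points $a_1,\dots,a_n$ by their polar angles about $p$, breaking ties arbitrarily:
$$0\le\theta_1\le\dots\le\theta_n<2\pi .$$
If $n>3m$, measure the angles so that $U$ corresponds to $[0,\pi]$, which gives $\theta_{m+1}>\pi$. Take the triples
$$T_i=\{a_i,\ a_{m+i},\ a_{n-m+i}\},\qquad i=1,\dots,m.\tag{2}$$
They are disjoint because $n\ge3m$.

The rays from $p$ through $T_i$ bound three open sectors, possibly empty, with angles
$$\alpha=\theta_{m+i}-\theta_i,\qquad \beta=\theta_{n-m+i}-\theta_{m+i},\qquad \gamma=2\pi+\theta_i-\theta_{n-m+i}.$$
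These sectors contain at most $m-1$, $\;n-2m-1$ and $m-1$ points, respectively.

Every closed interval of angles of length $\pi$ contains at least $m$ points. So an open sector with fewer than $m$ points has angle at most $\pi$. This gives $\alpha,\gamma\le\pi$, and also $\beta\le\pi$ if $n=3m$. If $n>3m$, then $\beta<\pi$ because $\pi<\theta_{m+i}\le\theta_{n-m+i}<2\pi$.

Since all three angles are at most $\pi$, every half-plane at $p$ meets $T_i$. Hence $p\in\operatorname{conv}T_i$. ∎

## 3. Proof of the Theorem

### Step 1. The lower bound

By the minimality of $h$, there are convex sets $C_1,\dots,C_h$ with no common point in $S$, and points $x_1,\dots,x_h\in S$ with $x_j\in C_i$ whenever $j\ne i$. (For $h=1$, take $C_1=\varnothing$.) The points $x_i$ are distinct, since $x_i\notin C_i$.

Take $m-1$ copies of each $x_i$, and partition this multiset into $m$ parts. For each $i$, some part contains no copy of $x_i$, so its convex hull lies in $C_i$. A point common to all the hulls therefore lies in every $C_i$, and so is not in $S$. Hence
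$$\mathrm{Tv}(S,m)\ge h(m-1)+1 .$$

### Step 2. A deep point in $S$

Let $A$ be a multiset of at least $h(m-1)+1$ points of $S$. Any $h$ or fewer of the sets $A\setminus R$ in (1) omit at most $h(m-1)$ elements in total, so they share a point of $A$. By the definition of $h$, the intersection $D$ meets $S$. That is, some point of $S$ is $m$-deep in $A$.

### Step 3. The upper bound for $h\ge4$

Step 2 and the Lemma give
$$\mathrm{Tv}(S,m)\le\max\{h(m-1)+1,\ 3m\}.$$
The first term minus the second is $(h-3)(m-1)-2$. For $h\ge4$ this is nonnegative unless $(h,m)=(4,2)$, in which case the bound is $6$.

### Step 4. The upper bound for $h=3$

Let $A$ be a multiset of $3m-2$ points of $S$. By Step 2, $D$ is a nonempty convex polygon, possibly a segment or a point. Let $p$ be an extreme point of $D$.

If $p\in A$, then $p\in S$. Take one copy of $p$ as a part and apply the Lemma to the other $3(m-1)$ points, in which $p$ is $(m-1)$-deep.

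Now suppose $p\notin A$. Then each polygon in (1) contains $p$ in its interior or in the relative interior of an edge, where a segment counts as its own edge. If some line through $p$ contained all these edges, $D$ would contain a neighbourhood of $p$ in that line, and $p$ would not be extreme. So $p$ is the crossing point of two nonparallel segments $ab$ and $cd$ with endpoints in $A$.

Any three of the triangles $abc$, $abd$, $acd$, $bcd$ share a vertex, which lies in $S$. The four together have only $p$ in common. Since $h=3$, it follows that $p\in S$.

Any half-plane at $p$ can be turned slightly about $p$ so that it gains no point of $A$ and its boundary avoids $A$. It then contains exactly two of $a,b,c,d$, and hence at least $m-2$ other points. So $p$ is $(m-2)$-deep in the remaining $3(m-2)$ points. The Lemma gives $m-2$ parts, and $\{a,b\}$ and $\{c,d\}$ are the last two.

### Step 5. The upper bound for $h\le2$

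If $h=1$, then $S$ is a single point, since two different singletons do not meet. So $m$ points suffice.

If $h=2$, then $S$ lies on a line, since the three sides of a triangle with vertices in $S$ would violate the Helly property. Order $2m-1$ points of $S$ along the line as $a_1,\dots,a_{2m-1}$. The parts $\{a_m\}$ and $\{a_i,a_{2m-i}\}$, for $1\le i<m$, all have $a_m$ in their convex hulls.

### Step 6. Both values occur for $(h,m)=(4,2)$

A finite set $S$ has $h\le|S|$: if a family has no common point in $S$, choose for each point of $S$ one member that misses it.

*The value 5.* Let $S$ be the four vertices of a square. Its four triangles show that $h\ge4$, so $h=4$. Any five points of $S$ include two copies of the same point, so $\mathrm{Tv}(S,2)=5$.

*The value 6.* Let $S$ be the five vertices of a regular pentagon together with its centre. Split the five vertices into two parts. The smaller part has at most two vertices, and its hull contains no other point of $S$. These vertices lie outside the hull of the larger part. Hence $\mathrm{Tv}(S,2)\ge6$, and $h\ge4$ by Steps 4 and 5.

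If $h\ge5$, each set $C_i$ of Step 1 would contain four distinct points of $S$. Every convex set containing four points of $S$ contains the centre, so the $C_i$ would have a common point in $S$, a contradiction. Thus $h=4$, and $\mathrm{Tv}(S,2)=6$ by Step 3. ∎
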